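\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}
\newtheorem{example}{Example}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Dens}{\operatorname{Dens}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cEnd}{\mathcal End}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\newcommand{\veps}{\varepsilon}

\begin{document}
\title{The Tate--Iwasawa method for curves\\ over local fields}
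\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a projective curve over an arbitrary local field, and let $\Delta$
be a central division algebra over its function field. We define zeta integrals
on the idele group of $\Delta$ and prove a Poisson formula for them. It gives a
functional equation whose constant is a product of factors attached to
two-dimensional local fields. For $\Delta$ commutative this is a version of
Tate's thesis. For $\Delta$ unramified it gives a functional equation for Hecke
operators.
\end{abstract}

\section{Introduction}
J.~Tate and K.~Iwasawa wrote the $L$-function of a one-dimensional scheme as an
integral over ideles and deduced its functional equation from the Poisson
formula, see \cite{T}. G.~Fujisaki \cite{Fu} did the same for division algebras.
A.~N.~Parshin has asked for such a method in higher dimensions, \cite{P1,P2}.

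The additive part of the two-dimensional theory is due to D.~V.~Osipov and
A.~N.~Parshin \cite{OP1,OP2}, who used an idea of M.~M.~Kapranov \cite{K}. They
constructed spaces of functions and distributions, virtual measures and the
Fourier transform. The multiplicative part is left open in the introduction to
\cite{OP1}.

\medskip
{\bf Problem.} {\em Integrate over the ideles of a two-dimensional scheme, and
obtain functional equations for the resulting zeta integrals from a Poisson
formula.}
\medskip

In this paper we solve the problem for a smooth projective curve $C$ over a
local field $F$. If $F$ is non-archimedean, then $C$ is the generic fibre of a
two-dimensional scheme over the ring of integers of $F$, and the completions of
$K=F(C)$ are two-dimensional local fields. There is no restriction on the genus
or on the characteristic, archimedean $F$ is allowed, and $K^*$ may be replaced
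by the multiplicative group of any central division algebra $\Delta$ over $K$.

Two things change in comparison with a finite field of constants. First, the
integral ideals of degree $m$ form a compact manifold $Q_m$. For $\Delta=K$ it is
$\Sym^mC(F)$. It has no preferred measure, so an automorphic form has to take
values in a line of virtual measures. Second, the theta series becomes an
integral over a space of sections. It may diverge at every point, or be
concentrated on the set where a section exists. So it cannot in general be
treated point by point.

We define the theta series as a distribution on the idele class space and prove
the Poisson formula for these distributions (theorem~\ref{poisson}). In adelic
notation it reads
$$
\int f(a)\,\varphi(a)\,d^*a=\int \hat f(a^{-1})\,\varphi(a)\,d^*a ,
$$
where $f$ is a test function on adeles and $\varphi$ is a test function on idele
classes (corollary~\ref{tate}). From it we deduce the functional equation
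\begin{equation}\label{intro}
Z_m(\chi,\Phi)=\prod_{x\in\m}\Gamma_x(\chi_x)\cdot\check Z_{N-m}(\check\chi,\Phi)
\end{equation}
for zeta integrals of automorphic forms $\Phi$ of level $\m$ and character $\chi$
(theorem~\ref{fe}). For unramified $\Delta$ of degree $n$ we have
$N=n(2g-2+\deg\m)$. The integrals vanish for $m>N$. For $m=N$ they are equal to a
product of local factors times one value of $\Phi$.

Section~\ref{fin} contains the finite-dimensional identity on which everything
rests. Section~\ref{loc} defines the local factors. In section~\ref{glob} we
prove the two theorems and apply them to Hecke operators of the kind introduced
by P.~Etingof, E.~Frenkel and D.~Kazhdan \cite{EFK}, see also \cite{BK}.

Some cases of (\ref{intro}) with $C=\mathbb P^1$ and $\Delta=K$ are known. For
$F=\mathbb C$ it is an identity of P.~Baseilhac and V.~A.~Fateev \cite{BF}. For
$m=N$ it is the beta integral used by Z.~Fu and Y.~Zhu \cite{FZ}, who followed
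G.~Anderson's argument over finite fields \cite{An}. Related integrals over
complex curves occur in the work of D.~Gaiotto and J.~Teschner \cite{GT}. The
idea of expressing Serre duality in a family by the Fourier transform of a
two-term complex comes from the geometric Langlands theory, compare \cite{La}.
Other approaches to integration on groups over two-dimensional local fields are
developed in \cite{GK,Fe,MZ}.

The result falls short of Parshin's problem in its full generality. We do not
treat projective surfaces over a finite field or over $\mathbb Z$, and we obtain
no new continuation of a Hasse--Weil zeta function. Matrix algebras are also
excluded, because the proof uses the absence of zero divisors.

\section{Notations}
We fix a local field $F$, its normalized absolute value $|\cdot|$, a Haar measure
$d^*t$ on $F^*$, and a nontrivial unitary character $\psi$ of $F$. Manifolds are
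$F$-analytic. If $F$ is non-archimedean, ``smooth function'' means ``locally
constant function'', and every distribution is called tempered.

For a finite-dimensional $F$-space $V$ we denote by $V^*$ its dual and by
$\mu(V)$ the line of Haar measures. Thus $\mu(V^*)=\mu(V)^{-1}$. When a Haar
measure on $V$ is chosen, $V^*$ gets the dual measure, distributions are written
as generalized functions, and
$$
\hat u(w)=\int_V u(v)\,\overline{\psi(\langle w,v\rangle)}\,dv .
$$
We say that $u$ has {\em degree} $k$ if $u(tv)=|t|^ku(v)$ for all $t\in F^*$. Then
$u$ is tempered and $\hat u$ has degree $-k-\dim V$. By $\Dens(Y)$ we denote the
line bundle of densities on a manifold $Y$. The group of units of a ring $M$ is
$M^\times$.

\section{Finite-dimensional case}\label{fin}
Let $V\ne0$, $W$, $M$ be finite-dimensional $F$-spaces with Haar measures, and put
$h=\dim V-\dim W$. Let
$$
d_y=(d'_y,d''_y)\;:\;V\longrightarrow W\oplus M
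$$
be a linear map depending analytically on a point $y$ of a manifold $Y$. We write
$w=(w',w'')$ for elements of $W^*\oplus M^*$, and $d^t_y$ for the transposed map.
We suppose the following.

\medskip
\noindent$(*)$\quad{\em The map $(y,v)\mapsto d_yv$ is a submersion at all points
where $v\neq0$ and $d'_yv=0$.}

\begin{lemma}\label{phase}
Put $S=\langle w,d_yv\rangle$.
\begin{enumerate}
\item If $v\ne0$ and $w\ne0$, then the differential of $S$ with respect to
$(y,v,w')$ is nonzero.
\item For fixed $w''$, the map $(y,w')\mapsto d_y^tw$ is a submersion at all
points where $w\ne0$ and $d_y^tw=0$.
\end{enumerate}
\end{lemma}
\proof If the derivative in $w'$ vanishes, then $d'_yv=0$. If the derivatives in
$y$ and $v$ also vanish, then $w$ annihilates the image of the differential of
$(y,v)\mapsto d_yv$. By $(*)$ we get $w=0$. This proves the first statement.

If the second statement fails at some point, then some $v\neq 0$ annihilates the
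image of the differential. For this $v$ the derivatives of $S$ in $y$ and $w'$
vanish. The derivative in $v$ is $d_y^tw=0$. This contradicts the first statement.
\eop

We choose smooth functions $a$ and $b$, with compact supports in $V\setminus0$ and
$(W^*\oplus M^*)\setminus0$, such that
$$
\int_{F^*}a(tv)\,d^*t=\int_{F^*}b(tw)\,d^*t=1\qquad(v\ne0,\ w\ne0).
$$

\begin{defin}\label{theta}
Let $\varphi$ be a smooth density on $Y$ with compact support. Let $u$ and $u'$ be
generalized functions on $M$ and $M^*$ of degrees $-h$ and $h-\dim M$. We put
\begin{align*}
\Theta(u,\varphi)&=\int_Y\int_V\varphi(y)\,a(v)\,\delta(d'_yv)\,u(d''_yv)\,dv,\\
\check\Theta(u',\varphi)&=\int_Y\int_{W^*\oplus M^*}
\varphi(y)\,b(w)\,\delta(d_y^tw)\,u'(w'')\,dw .
\end{align*}
\end{defin}

These expressions have the following meaning. The direct image of
$\varphi\,a\,dv$ in $W\oplus M$ has compact support, and by $(*)$ it is smooth near
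$0\oplus M$. We pair it with $\delta\otimes u$. The direct image of
$\varphi\,b\,u'\,dw$ in $V^*$ has compact support, and by lemma~\ref{phase} it is
smooth near $0$. We take its value at $0$.

Without the factors $a$ and $b$, both integrands are invariant under $F^*$. Hence
the integrals do not depend on $a$ and $b$. They are integrals over the quotients
by $F^*$ of the manifolds $\{v\ne0,\ d'_yv=0\}$ and $\{w\ne0,\ d_y^tw=0\}$.

\begin{prop}\label{key}
For every generalized function $u$ of degree $-h$ on $M$,
$$
\Theta(u,\varphi)=\check\Theta(\hat u,\varphi).
$$
\end{prop}
\proof For $t\in F$ and a smooth function $k(v,w)$ we put
$$
J(t,k)=\int\varphi(y)\,a(v)\,b(w)\,k(v,w)\,\hat u(w'')\,\psi(tS)\,dv\,dw .
$$
We integrate first over $(y,v,w')$. By lemma~\ref{phase} the phase has no critical
point in these variables on the support of the integrand, which is compact. For
non-archimedean $F$ the result is therefore zero when $|t|$ is large. For
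archimedean $F$, integration by parts shows that it decreases rapidly in $t$,
together with all its derivatives in $w''$. Thus for every $A$
\begin{equation}\label{decay}
|J(t,k)|\le C_A(1+|t|)^{-A}.
\end{equation}
The bound is uniform when $k$ runs through a bounded family of smooth functions
on the support of $ab$. In the non-archimedean case this means a family which is
uniformly bounded and uniformly locally constant. We will show that both sides of
the proposition are equal to
\begin{equation}\label{common}
\int_{F^*}|t|^{\dim V}J(t,1)\,d^*t .
\end{equation}
This integral converges by (\ref{decay}), since $\dim V>0$.

Let $\eta$ be a smooth function on $W^*\oplus M^*$ with compact support, equal to
$1$ near $0$. Let $\veps\to0$ in $F^*$. The inverse Fourier transform of
$\eta(\veps w)\hat u(w'')$ is the convolution of $\delta\otimes u$ with an
approximate identity of Schwartz class. It tends to $\delta\otimes u$ as a
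distribution, and it tends to zero locally uniformly outside $0\oplus M$. Hence
$$
\Theta(u,\varphi)=\lim_{\veps\to0}
\int\varphi(y)\,a(v)\,\eta(\veps w)\,\hat u(w'')\,\psi(S)\,dv\,dw .
$$
The substitution $w\mapsto tw$ multiplies $\hat u(w'')\,dw$ by
$|t|^{h+\dim W}=|t|^{\dim V}$. The exponent is positive, so a cutoff to a
shrinking neighbourhood of $w=0$ contributes nothing in the limit. We may
therefore insert $1=\int b(w/t)\,d^*t$. After the substitution $w\mapsto tw$ we
obtain
\begin{equation}\label{left}
\Theta(u,\varphi)=\lim_{\veps\to0}\int_{F^*}|t|^{\dim V}J\bigl(t,\eta(\veps tw)\bigr)\,d^*t .
\end{equation}

Now let $\eta_1$ be a similar function on $V$. By Fourier inversion at a point
where a distribution is smooth,
$$
\check\Theta(\hat u,\varphi)=\lim_{\veps\to0}
\int\varphi(y)\,b(w)\,\eta_1(\veps v)\,\hat u(w'')\,\psi(S)\,dv\,dw .
$$
We insert $1=\int a(v/t)\,d^*t$ and substitute $v\mapsto tv$. This gives
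\begin{equation}\label{right}
\check\Theta(\hat u,\varphi)=\lim_{\veps\to0}\int_{F^*}|t|^{\dim V}J\bigl(t,\eta_1(\veps tv)\bigr)\,d^*t .
\end{equation}

On the support of $ab$ the functions $\eta(cw)$ and $\eta_1(cv)$, $c\in F$, form a
bounded family, because they vanish there for large $|c|$. They are equal to $1$
there for small $|c|$. By (\ref{decay}) and dominated convergence, both
(\ref{left}) and (\ref{right}) are equal to (\ref{common}).
\eop

\section{Local case}\label{loc}
From now on $C$ is a smooth projective geometrically connected curve of genus $g$
over $F$, with canonical sheaf $\omega$ and function field $K$. Let $\Delta$ be a
central division algebra of dimension $n^2$ over $K$, and let $\cA$ be a sheaf of
maximal orders in $\Delta$. We denote by $\Nrd$ and $\Trd$ the reduced norm and
trace.

Let $x$ be a closed point at which $\cA$ is an Azumaya algebra. Let
$\mathfrak p\subset\cO_x$ be the maximal ideal, $F_x$ the residue field, and
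$e\ge1$. We put
$$
R_x=\cO_x/\mathfrak p^e,\qquad M_x=\cA_x/\mathfrak p^e\cA_x .
$$
We choose a differential $\nu$ with a pole of order exactly $e$ at $x$. The
pairing $\langle\xi,z\rangle=\Res_x\Trd(\xi z)\nu$ identifies $M_x$ with $M_x^*$,
and we use the self-dual measure. For $r\in R_x^\times$, let $\|r\|$ be the module
of multiplication by $r$ on $R_x$. Left and right multiplication by
$\gamma\in M_x^\times$ have module $\|\Nrd \gamma\|^n$.

\begin{defin}
A quasi-character $\chi$ of $R_x^\times$ is {\em primitive} if $e=1$, or if $e\ge2$
and $\chi$ is unitary on $1+\mathfrak p$ and nontrivial on $1+\mathfrak p^{e-1}$. We
put $\check\chi=\chi^{-1}\|\cdot\|^{-n}$.
\end{defin}

If $\chi$ is primitive, then so are $\check\chi$ and the twists $\chi|\cdot|_x^s$,
$s\in\mathbb C$. Here $|\cdot|_x$ is the absolute value of the residue in $F_x$.

\begin{prop}\label{local}
For primitive $\chi$, the function $\chi\circ\Nrd$ on $M_x^\times$ extends to a
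tempered generalized function $u_\chi$ on $M_x$, with the same equivariance under
left and right multiplication. It depends meromorphically on the twist $s$, and
holomorphically if $e\ge2$. There is a nonzero meromorphic function $\Gamma_x$
such that
$$
\hat u_\chi=\Gamma_x(\chi)\,u_{\check\chi}.
$$
\end{prop}
\proof For $e=1$ the ring $M_x$ is a central simple algebra over the local field
$F_x$. The assertion is then the local functional equation of Tate and
Godement--Jacquet for the representation $\chi\circ\Nrd$, see \cite{T,GJ}. Here
$u_\chi$ is continued from the region where $\operatorname{Re}s$ is large.

Let $e\ge2$. We put $I=\mathfrak p^{e-1}M_x$ and $\bar M=M_x/\mathfrak pM_x$, and
write $\bar v\in\bar M$ for the residue of $v\in M_x$. The pairing identifies $I^*$
with $\bar M$. For $z\in I$ we have $\Nrd(1+z)=1+\Trd z$. Since $\chi$ is
primitive, there is $c\in F_x^*$ such that
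$$
\chi(\Nrd(1+z))=\psi(\langle c,z\rangle),\qquad z\in I .
$$
We choose a linear splitting $M_x=M'\oplus I$. For a tempered generalized function
$u$ on $M_x$, let $\tilde u(v',\xi)$ be its Fourier transform along $I$. Here
$v'\in M'$ and $\xi\in\bar M$.

Suppose that $u$ is equivariant under $1+I$. Since $(1+z)v=v+z\bar v$, we have
$$
\psi(\langle\bar v'\xi-c,z\rangle)\,\tilde u=\tilde u\qquad\text{for all }z\in I .
$$
So $\tilde u$ is supported on the closed set $\Sigma=\{\bar v'\xi=c\}$. On $\Sigma$
the element $\bar v'$ is invertible. It follows that an equivariant $u$ is
determined by its restriction to $M_x^\times$.

Conversely, over $M_x^\times$ the partial Fourier transform of $\chi\circ\Nrd$ is
$$
\chi(\Nrd v')\,\delta\bigl(\xi-(\bar v')^{-1}c\bigr).
$$
The absolute value of the coefficient is a power of $|\Nrd\bar v'|_x$. On $\Sigma$
it has polynomial growth in $(v',\xi)$. So this is a tempered measure on
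$M'\oplus\bar M$, holomorphic in $s$. We define $u_\chi$ as its inverse transform.
By dominated convergence, $u_\chi$ is the limit of $\kappa(\bar v)\chi(\Nrd v)$ when
cutoff functions $\kappa$ on $\bar M^\times$ tend boundedly to $1$. Hence $u_\chi$
is equivariant on both sides.

The generalized function $\hat u_\chi$ has the same equivariance as
$u_{\check\chi}$. The two are therefore proportional on $M_x^\times$, and so they
are proportional on $M_x$. The constant is nonzero because $u_\chi\ne0$.
\eop

\section{Global case}\label{glob}

\subsection{Ideles and modules}
By a {\em module} we mean a coherent torsion-free right $\cA$-module whose generic
fibre has dimension one over $\Delta$. A maximal order over a discrete valuation
ring is a principal ideal ring \cite[\S18]{R}, so every module is locally free.
Since $\Delta$ is a division algebra,
\begin{equation}\label{div}
\text{\em every nonzero map of modules is injective with torsion cokernel.}
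\end{equation}
For modules $E',E$ we put $h(E',E)=\dim\Hom(E',E)-\dim\Ext^1(E',E)$.

We fix a module $E$ and put $h_0=h(E,E)$. We say that $E'$ has {\em degree} $m$ if
$$
h(E',E)=h,\qquad\text{where }h=h_0+nm .
$$
If $E'\subset E$, then $m$ is the degree of the divisor of the reduced norm of the
inclusion. We also fix a nonzero effective divisor $\m$ on $C$, and put
$$
M=\cA|_\m,\qquad G=M^\times .
$$
We fix a Haar measure on $M$ and a trivialization $E|_\m\simeq M$. The group $G$
gets the Haar measure which agrees with that of $M$ at the identity.

Let $Y_m$ be the set of isomorphism classes of pairs $y=(E',\tau)$, where $E'$ has
degree $m$ and $\tau:M\to E'|_\m$ is a trivialization. The group $G/F^*$ acts on
$Y_m$ by changing $\tau$. If $\A_\Delta$ is the adele ring of $\Delta$ and $U_\m$ is
the congruence subgroup of level $\m$, then, as usual,
$$
\coprod_mY_m=\Delta^\times\backslash\A_\Delta^\times/U_\m .
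$$
Let $Q_m$ be the set of submodules of $E$ of degree $m$. It is the set of
$F$-points of a projective Quot scheme. This scheme is smooth at these points,
because $\Ext^1(E',E/E')=0$. So $Q_m$ is a compact manifold with tangent spaces
$\Hom(E',E/E')$.

\begin{lemma}\label{Y}
The set $Y_m$ is a manifold with a universal family, and its tangent spaces are
$H^1(C,\cEnd(E')(-\m))$. The group $G/F^*$ acts properly on $Y_m$, and the
quotient is compact.
\end{lemma}
\proof The pairs $(E',\tau)$ form a smooth algebraic stack, being torsors under a
smooth affine group scheme on $C$, see \cite[Proposition 1]{He}. By (\ref{div}),
a nonzero map between modules of the same degree is an isomorphism. Hence
$H^0(\cEnd(E')(-\m))=0$ at every $F$-point. This vanishing defines an open
substack which is an algebraic space. We obtain the analytic charts, the
universal family and the tangent spaces.

Consider the triples $(y_1,y_2,[s])$, where $[s]$ is a line in $\Hom(E'_1,E'_2)$.
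Locally over $Y_m\times Y_m$ they form a closed subset of a projective bundle, so
they are proper over $Y_m\times Y_m$. Each such $s$ is an isomorphism, so this
space is $Y_m\times G/F^*$. Thus the action is proper. The diagonal is the image of
the closed subset where $s|_\m$ is scalar, so $Y_m$ is Hausdorff.

Finally, choose a divisor $B$ with $h+n^2\deg B>0$. Every module of degree $m$ has
a nonzero map to $E(B)$, and this map is an embedding. Therefore $Y_m/G$ is a
continuous image of a compact manifold of submodules of $E(B)$.
\eop

The bimodule $\omega_\cA=\mathcal Hom_{\cO_C}(\cA,\omega)$ is invertible. For a
module $E'$ we put
$$
E''=E'\otimes_\cA\omega_\cA(\m),\qquad \cH=\mathcal Hom_\cA(E',E).
$$
Then $\cEnd(E'')=\cEnd(E')$ and
\begin{equation}\label{serre}
\mathcal Hom_\cA(E,E'')=\cH^\vee\otimes\omega(\m).
\end{equation}
By Serre duality, $h(E,E'')=\dim M-h=h_0+n(N-m)$, where
$$
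N=n\deg\m-2h_0/n .
$$
If $\cA$ is an Azumaya algebra, then $h_0=n^2(1-g)$ and $N=n(2g-2+\deg\m)$.

Let $\check Q_{N-m}$ be the set of modules $E''\supset E$ with
$\dim E''/E=n(N-m)$. Passing to dual left modules, we see that it is also a
compact manifold. It is empty for $m>N$, and it is a point for $m=N$.

\subsection{Virtual measures}
We define the lines
$$
\mu(E',E)=\mu(\Hom(E',E))\otimes\mu(\Ext^1(E',E))^{-1},
$$
$$
\ell(E')=\mu(E',E)\otimes\mu(E',E')^{-1},\qquad
\check\ell(E')=\mu(E,E'')\otimes\mu(E',E')^{-1}.
$$
The long exact sequence of $\Ext$ shows that $\ell$ is the density bundle of
$Q_m$. In the same way, $\check\ell$ is the density bundle of $\check Q_{N-m}$.

Over $Y_m$ the spaces $\cH|_\m$ and $\cEnd(E')|_\m$ are identified with $M$, on
which a measure is fixed. Lemma~\ref{Y} and formula (\ref{serre}) then give
\begin{equation}\label{lines}
\Dens(Y_m)=\mu(E',E')^{-1},\qquad \mu(E,E'')=\mu(E',E),\qquad\check\ell=\ell .
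\end{equation}
Each of these identifications uses the measure on $M$, and the last two depend on
$\tau$.

We consider the spaces
\begin{align*}
X_m&=\{(y,s)\;:\;y\in Y_m,\ 0\ne s\in\Hom(E',E)\},\\
\check X_m&=\{(y,s')\;:\;y\in Y_m,\ 0\ne s'\in\Hom(E,E'')\}.
\end{align*}
By (\ref{div}), they are principal $G$-bundles over $Q_m$ and $\check Q_{N-m}$.
Hence a section of $\ell$ on $Y_m$ gives a density on each of them. Restriction
to $\m$ gives maps
$$
X_m\to M,\quad (y,s)\mapsto s_\tau,\qquad\qquad
\check X_m\to M^*,\quad(y,s')\mapsto s'_\tau .
$$

\subsection{Poisson formula}
\begin{Th}[Poisson formula]\label{poisson}
The maps $s_\tau$ and $s'_\tau$ are submersions. For every smooth section $\varphi$
of $\ell$ with compact support on $Y_m$, and every generalized function $u$ of
degree $-h$ on $M$, we have
\begin{equation}\label{pf}
\int\limits_{X_m/F^*}u(s_\tau)\,\varphi(y)=
\int\limits_{\check X_m/F^*}\hat u(s'_\tau)\,\varphi(y).
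\end{equation}
\end{Th}
\proof By a partition of unity we may work over a small open set $Y\subset Y_m$.
We choose an effective divisor $B$ disjoint from $\m$, so large that
$H^1(\cH(B))=0$ and $H^0(\cH(B))\ne0$ for all $y\in Y$. The spaces
$$
V=H^0(\cH(B)),\qquad W=H^0(\cH(B)/\cH)
$$
form vector bundles on $Y$, which we trivialize. Restriction to $B$ and to $\m$
gives a family of maps
$$
d_y=(d'_y,d''_y)\;:\;V\longrightarrow W\oplus M .
$$
The kernel and cokernel of $d'_y$ are $\Hom(E',E)$ and $\Ext^1(E',E)$. So
$\dim V-\dim W=h$, and $d''_ys=s_\tau$ for $s\in\ker d'_y$. The kernel and cokernel
of $d_y$ are the cohomology groups of $\cH(-\m)$. By Serre duality and
(\ref{serre}), the kernel and cokernel of $d^t_y$ are $\Hom(E,E'')$ and
$\Ext^1(E,E'')$. If $w\in\ker d_y^t$ corresponds to $s'$, then $w''=s'_\tau$.

We check condition $(*)$. Let $0\ne s\in\ker d'_y$. We have to show that
differentiation of $d_ys$ in $y$ gives a surjective map
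$$
T_yY=H^1(\cEnd(E')(-\m))\longrightarrow\operatorname{coker}d_y=H^1(\cH(-\m)).
$$
The image of a tangent vector $\xi$ is the obstruction to deforming $s$ along $\xi$
with $s_\tau$ fixed. Let the deformation of $(E',\tau)$ over the dual numbers be
glued by $1+\epsilon\xi_{ij}$, where $\xi_{ij}$ is a cocycle in $\cEnd(E')(-\m)$.
Then the obstruction is the class of $\pm s\circ\xi_{ij}$. So our map is, up to
sign, the one induced by
$$
s\circ{}\;:\;\cEnd(E')(-\m)\longrightarrow\cH(-\m).
$$
By (\ref{div}), this map of sheaves is injective with torsion cokernel. A torsion
sheaf has no $H^1$, so the map on $H^1$ is surjective. Thus $(*)$ holds.

Over $Y$ we have
$$
X_m=\{v\ne0,\ d'_yv=0\},\qquad\check X_m=\{w\ne0,\ d_y^tw=0\}.
$$
Condition $(*)$ shows that $s_\tau$ is a submersion, and lemma~\ref{phase} shows
the same for $s'_\tau$.

Now we choose Haar measures on $V$ and $W$. Their ratio trivializes $\mu(E',E)$,
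and so turns $\varphi$ into a density on $Y$. The corresponding density on $X_m$
is $\varphi(y)\delta(d'_yv)\,dv$. The dual measures on $W^*\oplus M^*$ and $V^*$
trivialize $\mu(E,E'')$, and the two trivializations agree under (\ref{lines}).
Hence the density on $\check X_m$ is $\varphi(y)\delta(d_y^tw)\,dw$. The two sides
of (\ref{pf}) are therefore $\Theta(u,\varphi)$ and $\check\Theta(\hat u,\varphi)$.
They are equal by proposition~\ref{key}.
\eop

For a Schwartz function $f$ on $M$ we define an integral over all of $X_m$. Let
$a$ be a smooth function on $X_m$ whose support is proper over $Y_m$, and such
that $\int a(y,ts)\,d^*t=1$. We put
$$
\int\limits_{X_m}f(s_\tau)\varphi(y)=
\int\limits_{F^*}d^*t\int\limits_{X_m}a(y,s/t)\,f(s_\tau)\,\varphi(y).
$$
This is the usual integral whenever the latter converges absolutely. We make the
same definition for $\check X_m$.

\begin{cons}\label{tate}
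Suppose that $0<h<\dim M$, or that both $f$ and $\hat f$ vanish at $0$ to infinite
order. Then the following integrals converge, do not depend on the cutoff
functions, and are equal:
$$
\int\limits_{X_m}f(s_\tau)\,\varphi(y)=\int\limits_{\check X_m}\hat f(s'_\tau)\,\varphi(y).
$$
\end{cons}
\proof We put $u(z)=\int_{F^*}f(tz)|t|^h\,d^*t$. The pairing of $f(tz)$ with a test
function is $O(1)$ as $t\to0$, and it is $O(|t|^{-\dim M})$ as $t\to\infty$. Under
the second assumption it decreases faster than any power at both ends. So the
integral converges as a distribution, and $u$ has degree $-h$. Its Fourier
transform is $\int\hat f(tz)|t|^{\dim M-h}\,d^*t$. Now we apply
theorem~\ref{poisson} to $u$.
\eop

\begin{nt}\em
Let $E=\cA$. An integral idele $\alpha$ defines the submodule $\alpha\cA$ with its
trivialization, and $s_\tau=\alpha\bmod\m$. So $\coprod X_m$ is the set of integral
ideles modulo $U_\m$. After a choice of a rational differential,
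$\coprod\check X_m$ is the set of ideles $\alpha$ modulo $U_\m$ such that
$\alpha^{-1}$ lies in the lattice $\omega_\cA(\m)$. Corollary~\ref{tate} is thus
the adelic formula of the introduction.

If $F$ has positive characteristic, then $\A_\Delta$ is a $C_2$-space in the sense
of \cite{OP1}. In this case $f$ defines an element of the space $\mathcal D'$ of
that paper, and $\hat f$ represents its two-dimensional Fourier transform.
\end{nt}

\subsection{Zeta integrals and the functional equation}
We now suppose that $\cA$ is an Azumaya algebra at the points of $\m$. We choose a
generator $\nu$ of $\omega(\m)|_\m$ and use the notation of section~\ref{loc}. Thus
$M=\prod M_x$ is identified with $M^*$ and carries the self-dual measure. Let
$\chi=\prod\chi_x$ be a product of primitive quasi-characters such that
\begin{equation}\label{central}
\chi(t^n)=|t|^{-h},\qquad t\in F^* .
\end{equation}
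This condition is preserved under twisting by $\prod|\cdot|_x^{s_x}$ with
$\sum s_x\deg x=0$. Analytic dependence on $\chi$ refers to these parameters. We
put
$$
u_\chi=\bigotimes_x u_{\chi_x},\qquad\Gamma(\chi)=\prod_x\Gamma_x(\chi_x).
$$
We call $\chi$ {\em regular} if it is not a pole of any $u_{\chi_x}$ or
$u_{\check\chi_x}$. For regular $\chi$ the number $\Gamma(\chi)$ is finite and
nonzero.

\begin{defin}
An {\em automorphic form} of degree $m$ and character $\chi$ is a smooth section
$\Phi$ of $\ell$ on $Y_m$ such that
$$
\Phi(E',\tau\gamma)=\chi(\Nrd \gamma)^{-1}\Phi(E',\tau),\qquad \gamma\in G .
$$
Its {\em zeta integrals} are
$$
Z_m(\chi,\Phi)=\int\limits_{Q_m}u_\chi(s_\tau)\,\Phi(E',\tau),\qquad
\check Z_{N-m}(\check\chi,\Phi)=\int\limits_{\check Q_{N-m}}u_{\check\chi}(s'_\tau)\,\Phi(E',\tau),
$$
where $s:E'\to E$ and $s':E\to E''$ are the inclusions.
\end{defin}

The integrands do not depend on $\tau$. Indeed, replacing $\tau$ by $\tau\gamma$
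changes $s_\tau$ to $s_\tau\gamma$ and $s'_\tau$ to $\gamma^{-1}s'_\tau$. It also
multiplies the isomorphism $\ell\to\check\ell$ of (\ref{lines}) by
$\|\Nrd\gamma\|^{-n}$. Since $s_\tau$ and $s'_\tau$ are submersions, the integrands
are generalized densities on compact manifolds.

Holomorphic families of automorphic forms are obtained by averaging sections
$\varphi$ with compact support:
$$
\Phi_\chi(E',\tau)=\int_{G/F^*}\chi(\Nrd\gamma)\,\varphi(E',\tau\gamma)\,d\gamma .
$$
Condition (\ref{central}) says that the integrand is invariant under $F^*$.

\begin{Th}[Functional equation]\label{fe}
If $\Phi$ depends holomorphically on $\chi$, then both zeta integrals are
meromorphic in $\chi$ and holomorphic at regular $\chi$. For every regular $\chi$
and every automorphic form $\Phi$ of degree $m$ and character $\chi$,
$$
Z_m(\chi,\Phi)=\Gamma(\chi)\,\check Z_{N-m}(\check\chi,\Phi).
$$
\end{Th}
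\proof By lemma~\ref{Y}, there is a smooth function $\beta\ge0$ with compact
support on $Y_m$ whose integral over every orbit of $G/F^*$ is positive. Dividing
by this integral, we may suppose that $\int_{G/F^*}\beta(y\gamma)\,d\gamma=1$ for
all $y$. We put $\varphi=\beta\Phi$. Integration along the fibres of the principal
$G/F^*$-bundles over $Q_m$ and $\check Q_{N-m}$ gives
$$
Z_m(\chi,\Phi)=\int\limits_{X_m/F^*}u_\chi(s_\tau)\,\varphi,\qquad
\check Z_{N-m}(\check\chi,\Phi)=\int\limits_{\check X_m/F^*}u_{\check\chi}(s'_\tau)\,\varphi .
$$
These are the values of $u_\chi$ and $u_{\check\chi}$ on test functions which
depend holomorphically on $\chi$. So the first assertion follows from
proposition~\ref{local}. By (\ref{central}), $u_\chi$ has degree $-h$. The
functional equation now follows from theorem~\ref{poisson} and the equality
$\hat u_\chi=\Gamma(\chi)u_{\check\chi}$.
\eop

Let $y_0\in Y_N$ be the point for which $E''=E$ and the identity map has
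$s'_\tau=1$. At this point the line $\ell=\check\ell$ is canonically trivial, so
$\Phi(y_0)$ is a number.

\begin{cons}\label{top}
Let $\chi$ be regular. If $m>N$, then $Z_m(\chi,\Phi)=0$. If $m=N$, then
$$
Z_N(\chi,\Phi)=\Phi(y_0)\prod_{x\in\m}\Gamma_x(\chi_x).
$$
\end{cons}
\proof The manifold $\check Q_{N-m}$ is empty in the first case, and it is a point
in the second.
\eop

Over a finite field, the corresponding statements say that the $L$-function is a
polynomial of degree $N$, and that its leading coefficient is a product of Gauss
sums.

\subsection{Hecke operators}
In this subsection $\cA$ is an Azumaya algebra, and we let $E$ vary. A {\em
half-density} is a smooth section $\Psi$ of the line $\mu(E,E)^{-1/2}$ on the
groupoid of modules. For a pair of modules we put
$\cL=\Nrd E\otimes(\Nrd E')^{-1}$. An inclusion $E'\subset E$ determines an
effective divisor $D$ with $\cL=\cO(D)$.

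Write $\lambda(E',E)=\det R\Hom(E',E)$. Deligne's functorial Riemann--Roch theorem
\cite{De} gives an isomorphism between some tensor power of
$$
\lambda(E,E)\otimes\lambda(E',E')\otimes\lambda(E',E)^{-2}
$$
and the same power of the Deligne pairing $\langle\cL,\omega^n\otimes\cL^{-1}\rangle$.
We apply it over the algebraic closure of $F$, where $\cA$ splits. An isomorphism
then exists over $F$ too, since regular functions on each component of the stack
of vector bundles are constant. We fix one. Taking absolute values, we get
$$
\mu(E',E)\otimes\mu(E,E)^{-1/2}\otimes\mu(E',E')^{-1/2}=\mathcal N(\cL),
$$
where $\mathcal N(\cL)=|\langle\cL,\omega^n\otimes\cL^{-1}\rangle|^{1/2}$. So a
smooth section $k$ of $\mathcal N$ on $\Sym^mC(F)$ defines two operators on
half-densities:
$$
H_m(k)\Psi(E)=\int\limits_{E'\subset E}k(D)\Psi(E'),\qquad
\check H_m(k)\Psi(E)=\int\limits_{E''\supset E}k(D)\Psi(E'').
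$$
They are the analogues for $\cA$ of products of the Hecke operators of
\cite{EFK,BK}, averaged over the divisor $D$. We also put
$T\Psi(E)=\Psi(E\otimes\omega(\m)^{-1})$.

Now let $\chi$ be regular, with $\chi(t)=|t|^{n(g-1)-m}$ on $F^*$. Let
$k(\cL,\sigma)$ be a smooth section of $\mathcal N$ on the manifold of line bundles
of degree $m$ with a trivialization $\sigma:\cL|_\m\to\cO|_\m$. Suppose that
$k(\cL,r\sigma)=\chi(r)^{-1}k(\cL,\sigma)$ for all units $r$. For $D$ disjoint from
$\m$, let $k_\chi(D)$ be the value of $k$ on $\cO(D)$ with its canonical
trivialization. The section $k_\chi$ is singular where $D$ meets $\m$.

For fixed $E$, the product $\Phi=k\cdot\Psi(E')$ is an automorphic form of
character $\chi$, tensored with the fixed line $\mu(E,E)^{-1/2}$. We define
$H_m(k_\chi)\Psi(E)$ to be $Z_m(\chi,\Phi)$. The involution
$\cL\mapsto\omega(\m)^n\otimes\cL^{-1}$, together with (\ref{lines}), carries $k$ to a
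section $\check k$ of degree $N-m$ and character $\check\chi$. We define
$\check H_{N-m}(\check k_{\check\chi})$ in the same way.

\begin{cons}
The following statements hold.
\begin{enumerate}
\item $H_m(k_\chi)=\Gamma(\chi)\,\check H_{N-m}(\check k_{\check\chi})\,T$.
\item Let $\Psi$ be a common eigenvector of $T$ and of all the operators $H$,
$\check H$ with smooth kernels. Then it is an eigenvector of the operators in the
first statement, and the eigenvalues satisfy the same equation.
\item Let $\m$ have at least two distinct points. Then the operators $H_N(k)$, with
$k$ smooth on $\Sym^NC(F)$, have no common kernel.
\end{enumerate}
\end{cons}
\proof The first statement is theorem~\ref{fe}, applied to every $E$.

For the second, we take a partition of unity on $\Sym^mC(F)$ and trivialize
$\cO(D)|_\m$ on each piece. On one piece the operator is defined for all twists of
$\chi$, without condition (\ref{central}), and it is meromorphic in the $s_x$. When
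all $\operatorname{Re}s_x$ are large, its kernel is a continuous function of $D$.
It is then a pointwise limit of operators with smooth kernels. By analytic
continuation, $H_m(k_\chi)$ preserves every line which all those operators
preserve, and it kills every vector which they all kill. The same argument applies
to $\check H$.

For the third statement we choose a regular $\chi$ for $m=N$. This is possible
because $\m$ has two distinct points. We choose $k$ which does not vanish at
$\cL=\omega(\m)^n$. If $\Psi$ is in the common kernel, then $H_N(k_\chi)\Psi=0$. By
corollary~\ref{top} we get $T\Psi=0$, so $\Psi=0$.
\eop

\subsection{Examples}
In both examples $\Delta=K$ and $E=\cO_C$. Then $Q_m=\Sym^mC(F)$ and $h=m+1-g$.

\begin{example}\em
Let $C=\mathbb P^1$ and $\m=x_1+\dots+x_r+\infty$, with distinct $x_i\in F$. We put
$c_i=\prod_{j\ne i}(x_i-x_j)$ and suppose that
$\chi_\infty\chi_1\cdots\chi_r=|\cdot|^{-m-1}$. Let $\Gamma(\chi_i)$ be the constant
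of proposition~\ref{local} for the pairing $\xi z$ on $F$. Theorem~\ref{fe}
becomes
\begin{multline*}
\int\prod_{i=1}^r\chi_i(P(x_i))\,dP\\
=\chi_\infty(-1)\Gamma(\chi_\infty)\prod_{i=1}^r\Gamma(\chi_i)\chi_i(c_i)|c_i|^{1/2}
\int\prod_{i=1}^r\check\chi_i(P'(x_i))\,dP' .
\end{multline*}
Here $P$ and $P'$ run through monic polynomials of degrees $m$ and $r-1-m$, and the
integrals are defined by analytic continuation. This is the case which contains
the formulas of \cite{BF,FZ}.
\end{example}

\begin{example}\em
Let $F$ be non-archimedean with residue field $\mathbb F_q$. Let $C$ be the generic
fibre of a smooth projective curve $\mathcal X$ over the ring of integers, and let
$\m=x$ be a rational point. Let $a_m$ be the number of effective zero-cycles of
degree $m$ on the two-dimensional scheme $\mathcal X$, so that
$\zeta_{\mathcal X}(s)=\sum a_mq^{-ms}$. We put $a_m=0$ for $m<0$.

We take $\psi$ unramified, $\nu$ with residue $1$, and $\chi=|\cdot|^{-h}$ with
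$h\ne0,1$. Let $\Phi$ be the measure defined by the integral structure on
cohomology. Each residue disc of $\Sym^mC(F)$ has volume $q^{-m}$. On $a_{m-1}$ of
these discs $s_\tau$ is a coordinate, and on the others it is a unit. Hence
$$
Z_m=q^{-m}\Bigl(a_m-\frac{1-q^{h}}{1-q^{h-1}}\,a_{m-1}\Bigr),\qquad
\Gamma(\chi)=\frac{1-q^{-h}}{1-q^{h-1}} .
$$
We have $N=2g-1$, and $\check Z_{N-m}$ is given by the same formula with $m$, $h$
replaced by $N-m$, $1-h$. Put $b_m=a_m-q^{m+1-g}a_{2g-2-m}$. Then theorem~\ref{fe}
says that
$$
(q^{h-1}-1)\,b_m=(q^h-1)\,b_{m-1}.
$$
Since $b_{2g-2-m}=-q^{-h}b_m$, the ratio $b_m/(q^{m+1-g}-1)$ is the same for all
$m\ne g-1$. This gives the rationality of $\zeta_{\mathcal X}$ and its classical
functional equation.
\end{example}

\end{document}
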